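\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Real chromatic roots of line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every real chromatic root of a line graph of maximum degree $\Delta$ is at most $(1+o(1))\Delta$. The constant $1$ is best possible, and the result confirms the real case of a conjecture of Sokal asymptotically for line graphs. We also prove the real case exactly for all graphs with at most $3\Delta+5$ vertices.
\end{abstract}

\section{Introduction}

The number of proper $q$-colourings of a graph $G$ is a polynomial $P(G,q)$, called its {\em chromatic polynomial}, whose zeros are the {\em chromatic roots} of $G$. If $G$ has maximum degree $\Delta$, then greedy colouring shows that no integer greater than $\Delta$ is a chromatic root. The other roots are much harder to locate; see Jackson \cite{J} for a survey.

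Sokal \cite{S1} proved that every chromatic root has modulus at most $7.97\Delta$. The constant was lowered by Fern\'andez \& Procacci \cite{FeP} and by Jenssen, Patel \& Regts \cite{JPR}, and Dong \& Koh \cite{DK} obtained $5.664$ for real roots. All of these bounds are improved by the following result.

\begin{theorem}[Bencs \& Regts \cite{BR}]
Every chromatic root of a graph of maximum degree $\Delta$ has modulus at most $4.25\Delta$, and at most $3.81\Delta$ if the graph is claw-free.\qed
\end{theorem}

Fialho \& Procacci \cite{FiP} refine the second bound for certain classes of claw-free graphs. On the positive real axis the correct constant is expected to be $1$. Indeed Sokal has conjectured that no chromatic root has real part greater than $\Delta$, which for real roots is the following statement.

\begin{conjecture}[Sokal, see {\cite[Conjecture 21]{J}} and {\cite[Section 9]{S2}}]\label{sokal}
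If $G$ has maximum degree $\Delta$, then $P(G,q)>0$ for all real $q>\Delta$.
\end{conjecture}

Woodall \cite{W} showed that $P(G,q)>0$ for $q>d$ if every simple minor of $G$ has a vertex of degree at most $d$. This gives no bound in terms of $\Delta$, because even line graphs of cubic graphs have arbitrarily large complete minors.

Here we determine the correct constant for line graphs. If $r(\Delta)$ is the supremum of the real chromatic roots of all line graphs of simple graphs with maximum degree (in the line graph) at most $\Delta$, then we show that
\[
r(\Delta)/\Delta\longrightarrow 1 .
\]
The lower bound comes from $K_{\Delta+1}$, which is the line graph of a star. Conjecture~\ref{sokal} itself remains open, even for line graphs, and we end with some questions about it.

\section{An asymptotically sharp bound}

The greedy argument works because it survives precolouring: for integer $q$ it is enough that, at each vertex, the degree plus the number of forbidden colours is less than $q$. For real $q$ this is false.

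To see this, take $K_{2,9}$ with parts $\{u,w\}$ and $\{x_{ij}:1\le i,j\le3\}$, and six disjoint sets $A_1,A_2,A_3,B_1,B_2,B_3$ of seven colours each. Forbid all the $A_i$ at $u$, all the $B_j$ at $w$, and the four sets other than $A_i$ and $B_j$ at $x_{ij}$. At every vertex the degree and the number of forbidden colours add up to $30$. As in Royle \cite{R}, we sum over the colourings of the vertices outside a large independent set and evaluate at an integer where most terms vanish. If $u$ and $w$ have different colours, then both colours are permitted at some $x_{ij}$, which contributes a factor $q-30$. The remaining colourings contribute $(q-42)(q-29)^9$. Hence the counting polynomial equals $-12$ at $q=30$, and is still negative slightly above $30$.

We shall show that for line graphs such failures are confined to a short interval.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a constant $C$ with the following property. Let $H$ be a loopless multigraph with at most $\mu\ge1$ edges between any two vertices, and suppose that its line graph $G$ has maximum degree at most $\Delta$. Then $P(G,q)>0$ for all real $q\ge(1+\varepsilon)\Delta+C\mu$.
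\end{theorem}

A {\em board} $I$ is a loopless multigraph with multiplicities at most $\mu$, together with a finite set of colours {\em barred} at each vertex. A {\em colouring} of $I$ is a proper edge colouring in which no edge has a colour barred at one of its ends. A colour is {\em new} if it is barred nowhere. In a given colouring, a colour is {\em free} at $v$ if it is neither barred at $v$ nor used on an edge at $v$.

Let $Z(I)$ be the number of colourings from a palette of $q$ colours containing the set $N$ of all barred colours. Classify the colourings by the edges that receive each colour of $N$ and by the partition of the other edges into colour classes. A type with $k$ such classes accounts for
\[
(q-|N|)(q-|N|-1)\cdots(q-|N|-k+1)
\]
colourings, so $Z(I)$ is a polynomial in $q$. We evaluate it at a fixed real $q$, which may be much smaller than $|N|$. Identities proved by counting for large integers $q$ remain valid, but inequalities need separate proofs.

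Write $I+c_v$ for the board obtained by barring a further colour $c$ at $v$, and $I+c_W$ when this is done at each vertex of a set $W$. If $\gamma$ is a properly coloured set of edges, then $I[\gamma]$ is obtained by deleting these edges and barring the colour of each at both its ends. Thus $Z(I[\gamma])$ counts the colourings that extend $\gamma$. Any term containing $I[\gamma]$ is read as zero if $\gamma$ violates a bar. We write $I[e\to c]$ when $\gamma$ is a single edge $e$ of colour $c$.

Put $z=\max\{2,1/\varepsilon\}$ and
\[
M=\Delta+2z(z+1)\mu,\qquad \zeta=\frac Mz,\qquad s=\frac z{z+1},\qquad \kappa=\frac{(z+1)\mu}{\zeta}.
\]
All constants, including those in the $O$-notation, depend only on $z$. Note that $\kappa\le\frac12$ and $\kappa M=O(\mu)$.

The {\em load} $\ell_I(v)$ is the degree of $v$ plus the number of colours barred at $v$. A board is {\em admissible} if every load is at most $M$ and $\ell_I(u)+\ell_I(v)\le M$ for every edge $uv$. Admissibility is preserved when we delete an edge, colour an edge, remove a bar or change the colour of a bar.

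\begin{proposition}\label{step}
There is a constant $C_0$ such that the following holds for all real $q\ge M+\zeta+C_0\mu$. Let $e=uv$ be an edge of a board $K$ and let $J=K-e$. If $\ell_J(u)+\ell_J(v)\le M$, and $J$ is admissible even with one more colour barred at $v$, then
\[
Z(K)\ge\zeta Z(J).
\]
\end{proposition}

Since a board without edges has $Z=1$, the proposition shows that $Z>0$ on admissible boards. In Theorem~\ref{main} the degrees of adjacent vertices of $H$ sum to at most $\Delta+\mu+1\le M$. So $H$ with no bars is admissible, and the theorem follows.

We prove the proposition by induction on the number of edges. Assume that it holds whenever $K$ has at most $m$ edges, and call a board {\em small} if it is admissible and has at most $m$ edges. The lemmas below are proved under this assumption, and their constants depend on neither $m$ nor $C_0$.

\begin{lemma}\label{basic}
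If $I$ is small, then $Z(I)>0$. If moreover $c$ is not barred at $v$, then
\begin{enumerate}
\item[(a)] $0<Z(I+c_v)\le Z(I)$;
\item[(b)] $Z(I[e\to c])\le Z(I)/\zeta$ for each edge $e$ at $v$, and $\sum_{e\ni v}Z(I[e\to c])\le sZ(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting the edges one at a time gives $Z(I)>0$. The rest is trivial if $v$ is isolated. Otherwise let $K=I+c_v$. For each edge $e=vw$ the board $K-e$ is small, even with one more bar at $w$, and so the inductive hypothesis gives $Z(K)\ge\zeta Z(K-e)>0$. Now (a) follows from
\[
Z(I)=Z(K)+\sum_{e\ni v}Z(I[e\to c]).
\]
Applying (a) to $K-e$ gives $Z(I[e\to c])\le Z(K-e)\le Z(K)/\zeta$. The displayed sum has at most $M$ terms, so it is at most $zZ(K)$, and (b) follows.
\end{proof}

Paths have distinct vertices, and $|\gamma|$ denotes the number of edges of a path $\gamma$. Let $I$ be small, and let $\gamma$ range over the paths from a given vertex coloured alternately with two given colours in a given order. Colouring one edge at a time gives
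\begin{equation}\label{paths}
Z(I[\gamma])\le\zeta^{-|\gamma|}Z(I),\qquad \sum_{|\gamma|=k}Z(I[\gamma])\le s^kZ(I).
\end{equation}
At most $\mu$ edges lead from one vertex to another, so for every vertex $w$ and every $k\ge1$,
\begin{equation}\label{hit}
\sum_{|\gamma|=k,\ \gamma\text{ ends at }w}Z(I[\gamma])\le s^{k-1}\frac\mu\zeta\,Z(I).
\end{equation}
Summed over $k$, the right side of (\ref{hit}) is $\kappa Z(I)$. This decay along alternating paths is analogous to that used by van den Berg \cite{vdB} for the monomer--dimer model.

Our other tool is the classical Kempe change. Let $J$ be any board, and let $a$ and $b$ be distinct colours not barred at $v$. Call an $\{a,b\}$-alternating path of positive length from $v$ {\em stuck} if whichever of $a,b$ is not on its last edge is barred at its last vertex. In a colouring of $J+a_v$ or $J+b_v$, the $\{a,b\}$-component containing $v$ is a path starting at $v$, and its colours can be interchanged unless it is stuck. Also, a stuck path occurring in such a colouring is the whole component. Therefore
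\begin{equation}\label{kempe}
Z(J+a_v)-\sum_{\substack{\gamma\text{ stuck}\\ \text{first colour }b}}Z(J[\gamma]+a_v)
=Z(J+b_v)-\sum_{\substack{\gamma\text{ stuck}\\ \text{first colour }a}}Z(J[\gamma]+b_v).
\end{equation}

We shall need to add up identities of this kind over all barred colours, and there is no bound on how many there are. We first show that most of them behave locally like new colours.

For $n\ge0$, let $R(n)$ be the least positive integer with $n(z+1)s^{R(n)}\le\frac18$. Let $S$ be a set of $n$ vertices in a board whose loads are at most $M$. For a colour $c$ put
\[
g(S,c)=\sum_\eta\zeta^{-|\eta|},
\]
where $\eta$ ranges over the uncoloured paths with $0\le|\eta|<R(n)$ that start in $S$ and end at a vertex where $c$ is barred. Say that $c$ is {\em near} $S$ if $g(S,c)>\frac18$, and {\em far} from $S$ otherwise. A colour barred on $S$ is near $S$. A far colour remains far if edges are deleted or other colours are barred.

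We have $\sum_cg(S,c)\le nM\sum_{k<R(n)}z^k\le nMz^{R(n)}$. Hence at most $h(n)M$ colours are near $S$, where
\[
h(n)=8nz^{R(n)}.
\]
As $R(n)=O(\log(n+2))$, the increasing function $h$ is bounded by a polynomial.

\begin{lemma}\label{exchange}
Let $W\subseteq S$ be sets of vertices of a board $L$. Let $b$ be a new colour, let $c\ne b$ be far from $S$, and suppose that $L_b=L+b_W$ and $L_c=L+c_W$ are small. Then $Z(L_c)\le2Z(L_b)$, and
\begin{equation}\label{difference}
|Z(L_c)-Z(L_b)|\le2\sum_\eta\bigl(Z(L_c[\eta])+Z(L_b[\eta])\bigr),
\end{equation}
where $\eta$ ranges over the $\{b,c\}$-alternating paths from $W$ to a vertex where $c$ is barred in $L$. Inequality (\ref{difference}) remains true if one further bar, of a third colour, is added to both boards on its left side.
\end{lemma}

\begin{proof}
In a colouring of either board, each $w\in W$ is an end of its $\{b,c\}$-component, which is a path. Call $w$ {\em bad} if $c$ is barred in $L$ at the other end. Interchanging $b$ and $c$ on all components meeting $W$ is a bijection between the colourings of $L_c$ with no bad vertex and those of $L_b$ with no bad vertex. By inclusion--exclusion,
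\begin{equation}\label{ie}
\sum_{U\subseteq W}(-1)^{|U|}X_c(U)=\sum_{U\subseteq W}(-1)^{|U|}X_b(U),
\end{equation}
where $X_c(U)$ and $X_b(U)$ count the colourings in which every vertex of $U$ is bad. Distinct bad vertices lie in distinct components. So $X_c(U)$ is the sum of $Z(L_c[\bigcup_{w\in U}\eta_w])$ over all families of disjoint paths $\eta_w$ as in the statement, with $\eta_w$ starting at $w$. These terms are non-negative.

Let $\beta_w$ be the contribution to $g(S,c)$ of the paths starting at $w$, plus $(z+1)s^{R(|S|)}$. Then $\sum_{w\in W}\beta_w\le\frac14$. Colour the paths $\eta_w$ one after another, using the first part of (\ref{paths}) for those shorter than $R(|S|)$ and the second part for the others. This gives $X_c(U)\le Z(L_c)\prod_{w\in U}\beta_w$, and similarly for $b$. Since $e^{1/4}-1<0.3$, equation (\ref{ie}) yields $0.7Z(L_c)\le1.3Z(L_b)$, which proves the first claim.

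If instead we keep the first path and estimate only the later ones, we obtain
\[
\sum_{U\ne\emptyset}X_c(U)\le e^{1/4}\sum_\eta Z(L_c[\eta]),
\]
and similarly for $b$. This proves (\ref{difference}). With a further bar of a third colour, (\ref{ie}) still holds, and by Lemma~\ref{basic}(a) each $X_c(U)$ and $X_b(U)$ stays non-negative and does not increase.
\end{proof}

\begin{lemma}\label{total}
There is a polynomial $\Phi$ with non-negative coefficients, depending only on $z$, such that the following holds. Let $W\subseteq S$ be sets of vertices of a board $L$, let $x$ be a vertex, and let $a$ be a colour. Write $L_c=L+c_W$, and suppose that $L_b$ is small for a new colour $b\ne a$. Then
\[
\sum_{(c,\gamma)}(|\gamma|+1)\,Z(L_c[\gamma])\le\Phi(|S|)\,M\,Z(L_b).
\]
Here $c\ne a$ ranges over the colours not barred on $W$ for which $Z(L_c)\le2Z(L_b)$, and $\gamma$ ranges over the $\{a,c\}$-alternating paths from $x$ such that $c$ is near $S\cup V(\gamma)$.
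\end{lemma}

When $W$ is empty, every colour $c\ne a$ is allowed.

\begin{proof}
Let $n=|S|$ and discard the zero terms. For each $(c,\gamma)$, let $\pi$ be the shortest initial segment of $\gamma$ such that $c$ is near $S\cup V(\pi)$, and let $k=|\pi|$. By (\ref{paths}), the terms with a given pair $(c,\pi)$ sum to at most
\[
2\sum_{i\ge0}(k+i+1)s^i\,Z(L_c[\pi])\le2(k+1)(z+1)^2Z(L_c[\pi]).
\]
The values $Z(L_c[\pi])$ with $k=0$ sum to at most $2h(n+1)MZ(L_b)$.

Suppose that $k\ge1$. Remove the last edge of $\pi$ to get $\pi'$, and let $\rho$ be $\pi'$ with $c$ replaced by $b$. The boards $L_c[\pi']$ and $L_b[\rho]$ differ only in whether $c$ or $b$ is barred on a certain subset of $S\cup V(\pi')$. By the choice of $\pi$, the colour $c$ is far from $S\cup V(\pi')$. Hence Lemmas~\ref{basic} and~\ref{exchange} give
\[
Z(L_c[\pi])\le\zeta^{-1}Z(L_c[\pi'])\le2\zeta^{-1}Z(L_b[\rho]).
\]
The last expression does not depend on $c$. Fix whether $\pi$ begins with $a$. Then each $\rho$ arises from at most $M$ choices of the last edge and, for each of these, at most $h(n+k+1)M$ choices of $c$. Moreover $\sum_\rho Z(L_b[\rho])\le s^{k-1}Z(L_b)$.

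The whole sum is therefore at most
\[
2(z+1)^2\Bigl(2h(n+1)+4z\sum_{k\ge1}(k+1)s^{k-1}h(n+k+1)\Bigr)MZ(L_b).
\]
As $s<1$ and $h$ is polynomially bounded, the coefficient of $MZ(L_b)$ is bounded by a polynomial in $n$.
\end{proof}

The constant in Lemma~\ref{total} is large, but we use it only for error terms. The main term is controlled exactly by the next lemma.

Suppose that $a$ is barred at $x$ in a small board $I$. An {\em escape} from $x$ is a pair $(c,\gamma)$, where $c\ne a$ and $\gamma$ is a path from $x$ of even length, possibly zero, which is coloured $c,a,\ldots,c,a$ and ends at a vertex where $c$ is barred. Put
\[
T(I,x)=\frac1{Z(I)}\sum_{(c,\gamma)}Z(I[\gamma]),
\]
the sum being over all escapes from $x$. Define the constant $C_1$ by $C_1\mu=\kappa M(2+\Phi(0))$. We take $C_0\ge C_1$, so that
\[
y=q-M-C_1\mu
\]
is positive.

\begin{lemma}\label{escape}
Let $a$ be a new colour for a board $J$, and suppose that $I=J+a_x$ is small. Then
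\[
\bigl(\ell_J(x)-T(I,x)\bigr)Z(I)\ge y\bigl(Z(J)-Z(I)\bigr).
\]
In particular, $T(I,x)\le\ell_J(x)$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. For an edge $f=xw$ let $I_f=J[f\to a]$. We claim that
\begin{equation}\label{moved}
T(I_f,w)\le\ell_J(w)+C_1\mu.
\end{equation}
Let $b$ be another new colour and $B=(J-f)+a_w$, so that $I_f=B+a_x$. In $I'=B+b_x$ the colour $a$ is barred only at $w$, and so $T(I',w)\le\ell_J(w)$ by induction.

An escape $(c,\gamma)$ from $w$ with $Z(I_f[\gamma])\ne0$ avoids $x$, and is also an escape in $I'$. Apply (\ref{kempe}) at $x$ in $B[\gamma]$ with the colours $a$ and $b$. All terms are non-negative and every stuck path ends on $\gamma$, so (\ref{hit}) gives
\[
Z(I_f[\gamma])\le Z(I'[\gamma])+\kappa(|\gamma|+1)Z(I_f[\gamma]).
\]
Similarly (\ref{kempe}) in $B$ gives $Z(I')\le Z(I_f)+\kappa Z(I')$, and hence $Z(I')\le(1+2\kappa)Z(I_f)$. Summing over the escapes and using Lemma~\ref{total} with $S=\emptyset$, we get
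\[
T(I_f,w)\le(1+2\kappa)\ell_J(w)+\kappa\Phi(0)M,
\]
which implies (\ref{moved}).

Now let $F_c$ count the colourings of $J$ in which $c$ is free at $x$. Every colouring has $q-\ell_J(x)$ such colours, so the sum of $F_c$ over the palette is $(q-\ell_J(x))Z(J)$. If $c$ is new, then $F_c=Z(I)$. If $c$ is barred at $x$, then $F_c=0$, which is $Z(I)$ minus the term of the escape of length zero with colour $c$.

For any other $c$, use (\ref{kempe}) with the colours $a$ and $c$. The stuck paths beginning with $c$ are the escapes from $x$ in $I$ with colour $c$. A stuck path beginning with $a$ is an edge $f=xw$ followed by an escape from $w$ in $I_f$, and by Lemma~\ref{basic}(a) its term does not decrease when we remove the bar $c_x$. Adding over the colours gives
\[
(q-\ell_J(x))Z(J)\le qZ(I)-T(I,x)Z(I)+\sum_{f=xw}T(I_f,w)Z(I_f).
\]
Since $Z(J)=Z(I)+\sum_fZ(I_f)$, this rearranges to
\[
\bigl(\ell_J(x)-T(I,x)\bigr)Z(I)\ge\sum_{f=xw}\bigl(q-\ell_J(x)-T(I_f,w)\bigr)Z(I_f).
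\]
By (\ref{moved}) and admissibility, each coefficient on the right is at least $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
Let $K$ have $m+1$ edges. Let $N$ be the set of colours barred somewhere in $J$, let $a$ and $b$ be new colours, and put $I=J+a_v$. Both $I$ and $J$ are small.

Let $\Lambda_c$ count the colourings of $J$ in which $c$ is free at both $u$ and $v$, and let $\Lambda'_c$ count the colourings of $I$ in which $c$ is free at $u$. Summed over the palette, these give $Z(K)$ and $(q-\ell_J(u))Z(I)$ respectively. Put $\Gamma_c=\Lambda_c-\Lambda'_c$. Then $\Gamma_a=0$, and $\Gamma_c=\Gamma_b$ for every new $c\ne a$, so
\begin{equation}\label{expand}
Z(K)=(q-\ell_J(u))Z(I)+(q-1)\Gamma_b+\sum_{c\in N}(\Gamma_c-\Gamma_b).
\end{equation}

For a path $\pi$ from $v$ to $u$ in $J$ and a colour $c\ne a$, let $\pi_c$ be its $\{a,c\}$-alternating colouring with last colour $a$. Put
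\[
D_c(\pi)=Z\bigl((J-E(\pi))+a_{V(\pi)}+c_{V(\pi)}\bigr),
\]
or $D_c(\pi)=0$ if $c$ is barred on $\pi$ in $J$. The displayed board is $J[\pi_c]$ with one more bar at $v$ and one more at $u$. The bar at $v$ keeps it small, so two applications of Lemma~\ref{basic}(a) give
\begin{equation}\label{dbound}
0\le D_c(\pi)\le Z(J[\pi_c]).
\end{equation}
Let $T_c$ be the part of $T(I,v)$ coming from the escapes with colour $c$. We claim that
\begin{equation}\label{gamma}
\Gamma_c\ge-T_cZ(I)+\sum_\pi(-1)^{|\pi|+1}D_c(\pi)\qquad(c\ne a),
\end{equation}
with equality, and $T_b=0$, for $c=b$.

If $c$ is barred at $u$, then $\Gamma_c$ and all the $D_c(\pi)$ vanish. If $c$ is barred at $v$ but not at $u$, then the $D_c(\pi)$ vanish, $T_c=1$ and $\Gamma_c=-Z(I+c_u)\ge-Z(I)$. Otherwise apply (\ref{kempe}) at $v$ in $J+c_u$ with the colours $a$ and $c$. The stuck paths ending at $u$ give the sum in (\ref{gamma}), and for $c=b$ there are no others. Any other stuck path $\gamma$ with a non-zero term avoids $u$. If it begins with $a$, then it adds $Z(J[\gamma]+c_v+c_u)\ge0$ to $\Gamma_c$. If it begins with $c$, then it is an escape, and it subtracts $Z(I[\gamma]+c_u)\le Z(I[\gamma])$. This proves (\ref{gamma}).

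By (\ref{hit}) and (\ref{dbound}), we have $|\Gamma_b|\le\kappa Z(J)$. By Lemma~\ref{escape} and the hypothesis $\ell_J(u)+\ell_J(v)\le M$,
\[
\bigl(q-\ell_J(u)-T(I,v)\bigr)Z(I)\ge(q-M)Z(I)+y\bigl(Z(J)-Z(I)\bigr)\ge yZ(J).
\]
So (\ref{expand}) and (\ref{gamma}) give
\begin{equation}\label{almost}
Z(K)\ge(y-\kappa q)Z(J)-\sum_\pi\sum_{c\in N}|D_c(\pi)-D_b(\pi)|.
\end{equation}
We show that the double sum is $O(\mu)Z(J)$.

First consider the terms $D_c(\pi)$ with $c$ near $V(\pi)$. If $\gamma$ is $\pi_c$ without its last edge, then $D_c(\pi)\le Z(J[\gamma])/\zeta$, and each $\gamma$ arises from at most $\mu$ paths $\pi$. By Lemma~\ref{total} with $W=\emptyset$ and $S=\{u\}$, these terms sum to at most $(\mu/\zeta)\Phi(1)MZ(J)=O(\mu)Z(J)$.

Now fix $\pi$, and put $W=V(\pi)$ and $n=|W|$. The terms $D_b(\pi)$, one for each $c$ near $W$, sum to at most $h(n)MZ(J[\pi_b])$.

For the colours far from $W$, let $L=(J-E(\pi))+a_{W\setminus\{u\}}$ and $L_c=L+c_W$. Then $L_c$ is small and $D_c(\pi)=Z(L_c+a_u)$, and likewise for $b$. Interchanging the names $a$ and $b$ turns $L_b$ into $J[\pi_b]$ with one more bar at $v$, so $Z(L_b)\le Z(J[\pi_b])$. By Lemma~\ref{exchange}, each far colour $c\in N$ satisfies $Z(L_c)\le2Z(L_b)$ and
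\[
|D_c(\pi)-D_b(\pi)|\le2\sum_\eta\bigl(Z(L_c[\eta])+Z(L_b[\eta])\bigr).
\]
Each $\eta$ ends where $c$ is barred, so $c$ is near every set containing $V(\eta)$. We may therefore sum over $c$ by Lemma~\ref{total}, once for each starting vertex in $W$, with $b$ in the role of $a$ and a third new colour in the role of $b$. For the terms $Z(L_c[\eta])$ we use the board $L$ with $S=W$, and for the terms $Z(L_b[\eta])$ we use the board $L_b$ with both sets empty. Thus the far colours contribute at most $4n\Phi(n)MZ(J[\pi_b])$.

Summing the last two bounds over $\pi$ by (\ref{hit}) gives at most
\[
\frac{\mu M}{\zeta}\sum_{n\ge2}s^{n-2}\bigl(h(n)+4n\Phi(n)\bigr)Z(J)=O(\mu)Z(J).
\]
Hence (\ref{almost}) becomes
\[
\frac{Z(K)}{Z(J)}\ge(1-\kappa)q-M-O(\mu)\ge\zeta+\tfrac12C_0\mu-O(\mu),
\]
where we used $\kappa\le\frac12$ and $\kappa(M+\zeta)=O(\mu)$. The implied constant is independent of $C_0$ and $m$, so a sufficiently large $C_0$ completes the induction.
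\end{proof}

For graphs with few vertices, whether or not they are line graphs, no error term is needed. The proof uses a vertex expansion of the kind behind Woodall's theorem \cite{W}.

\begin{theorem}
If a simple graph $G$ has maximum degree at most $\Delta$ and at most $3\Delta+5$ vertices, then $P(G,q)>0$ for all real $q>\Delta$.
\end{theorem}

\begin{proof}
We prove this, by induction on the order, for all graphs with $k$ marked vertices of arbitrary degree and $l$ unmarked vertices of degree at most $\Delta$, where $3k+l\le3\Delta+5$. If $l=0$, then there are at most $\Delta+1$ vertices, and $P(G,q)$ is a non-empty sum of positive falling factorials.

Otherwise let $v$ be unmarked, with neighbours $u_1,\ldots,u_d$. The number of colours available for $v$ is $q-d$ plus the number of $u_j$ that repeat the colour of an earlier neighbour. Classifying each repetition by the latest such neighbour $u_i$ gives
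\[
P(G,q)=(q-d)P(G-v,q)+\sum_{i<j,\ u_i\not\sim u_j}P(G_{ij},q),
\]
where $G_{ij}$ is obtained from $G-v$ by identifying $u_i$ with $u_j$ and joining the resulting vertex to $u_{i+1},\ldots,u_{j-1}$. Mark this vertex. No other degree is larger than in $G$, and $3k+l$ does not increase, so every term is positive by induction.
\end{proof}

\section{Questions and Conjectures}

Theorem~\ref{main} leaves two natural problems.

\begin{question}
Is $r(\Delta)=\Delta$, or at least $r(\Delta)=\Delta+O(1)$?
\end{question}

\begin{question}
Is every real chromatic root of a claw-free graph of maximum degree $\Delta$ at most $(1+o(1))\Delta$?
\end{question}

For the first question, our argument relies on the decay rate $s=z/(z+1)$ in (\ref{paths}), and the constants grow rapidly as $s$ approaches $1$. A bounded error term seems to need a different treatment of edges at which almost all colours are barred.

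For the second, two-coloured components are paths and cycles in every claw-free graph, so an identity like (\ref{kempe}) is still available. What is lost is (\ref{hit}), which makes it unlikely that an alternating path ends at a prescribed place. Line graphs of multigraphs with multiplicities proportional to $\Delta$ are the first case that we cannot handle. We expect that the dependence on $\mu$ in Theorem~\ref{main} is unnecessary.

\begin{conjecture}
For every $\varepsilon>0$ there is a constant $C$ such that $P(G,q)>0$ whenever $G$ is the line graph of a loopless multigraph, $G$ has maximum degree $\Delta$, and $q\ge(1+\varepsilon)\Delta+C$.
\end{conjecture}

Finally, the example on $K_{2,9}$ shows that Conjecture~\ref{sokal} cannot be proved for all graphs by an induction that asserts positivity under every precolouring.

\end{document}
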